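\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\bphi}{\bar\phi}

\begin{document}
\title[Antipodes of noetherian quasi-Hopf and weak Hopf algebras]{The antipode of a noetherian quasi-Hopf\\ or weak Hopf algebra is bijective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skryabin conjectured that noetherian Hopf algebras have bijective antipode, and Sciandra recently proved this using finite dimensional subcoalgebras. We settle the same problem for quasi-Hopf algebras, where that tool is not available, and for weak Hopf algebras: in both cases the antipode is bijective as soon as the algebra is noetherian on one side. The proof takes up the slack point of view of Brugui\`eres, Haim and L\'opez Franco. The category of modules is treated as a mere magma category, and tensor products and internal Homs matter only up to arbitrary isomorphisms. We combine this with a theorem on epic endomorphisms of noetherian rings. The method also applies to quasi-Hopf domains of finite Gelfand--Kirillov dimension and to artinian Hopf algebroids over any base.
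\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The antipode of a Hopf algebra is bijective in finite dimension \cite{LS}, but not in general \cite{Tak}. Bijectivity is what allows one to exchange left and right in the theory, so it is important to know which finiteness conditions imply it. Skryabin \cite{Sk06} conjectured that being noetherian is enough. He proved injectivity in that case, and bijectivity for semiprime, and later for residually finite dimensional, noetherian Hopf algebras \cite{Sk06,Sk21}. The Artin--Schelter Gorenstein case is in \cite{LOWY}. The conjecture is now a theorem of Sciandra \cite[Theorem~6.1]{Sc}, who only needs the left or right regular module to have finite uniform dimension. Braided Hopf algebras in Yetter--Drinfeld categories are studied in \cite{Braided}.

Much less is known for the two main generalisations of Hopf algebras. Drinfeld \cite{Dr} made bijectivity of the antipode part of the definition of a quasi-Hopf algebra. Bulacu and Caenepeel \cite{BC} showed that this axiom is superfluous in finite dimension, and Schauenburg \cite{Schau} gave a second proof. For weak Hopf algebras, bijectivity is due to B\"ohm, Nill and Szlach\'anyi \cite{BNS} in finite dimension. Rogalski, Won and Zhang \cite{RWZ} obtained it for noetherian weak Hopf algebras satisfying a homological hypothesis, the Van den Bergh condition. To our knowledge the general noetherian case has remained open for both classes.

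There is a reason why the arguments for Hopf algebras do not simply carry over. Sciandra's proof starts from a finite dimensional subcoalgebra, and this is what produces finitely generated modules to which a chain condition can be applied. The coproduct of a quasi-Hopf algebra is not coassociative. Each further application of it brings in components of the associator, and the fundamental theorem of coalgebras is lost. We therefore need an argument which speaks of modules only.

Such an argument is suggested by the work of Brugui\`eres, Haim and L\'opez Franco on slack Hopf monads \cite{BHL}. Their idea is to forget associativity, and to replace the invertibility of the canonical fusion operator by the existence of an arbitrary isomorphism between the same objects. This suffices to construct internal Homs, and it holds for quasi-Hopf algebras thanks to a modified fusion operator due to Drinfeld and Schauenburg. They ask when a slack structure comes from an antipode. Here the antipode $S$ is given, and we use slack structures to invert it.

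Our main result is that \emph{a quasi-Hopf algebra or a weak Hopf algebra which is left or right noetherian has a bijective antipode} (Theorems~\ref{thm-quasi} and~\ref{thm-weak}). In particular such an algebra is noetherian on both sides (Corollary~\ref{cor-sym}). The same conclusion holds for quasi-Hopf domains of finite Gelfand--Kirillov dimension, and for artinian Hopf algebroids over an arbitrary base (Theorem~\ref{thm-algebroid}). For ordinary Hopf algebras the main result is Sciandra's, and we only give a different proof of it.

The proof has two halves. The first is ring theory. The antipode is an epimorphism of rings, as is known for Hopf algebras \cite{Chi}, and we show that an injective epic endomorphism of a left noetherian ring has a cokernel of reduced rank zero (Theorem~\ref{thm-ring}). The second half shows that the cokernel of $S^2$ cannot be that small unless it vanishes. Restriction along $S^2$ preserves tensor products and internal Homs up to isomorphism. By the argument of Day's reflection theorem \cite{Day}, this is enough to keep the cokernel small after tensoring with the algebra, whereas a slack fusion operator produces a projective module inside such a tensor product (Theorem~\ref{thm-surj}). Comparing the algebra with the image of its antipode inside a ring of fractions is Skryabin's idea \cite{Sk06}, and tensoring in order to create free modules goes back to Nichols and Zoeller \cite{NZ}.

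\subsection*{Organisation of the article}
Section~\ref{sec-prelim} fixes notation and recalls ring epimorphisms and reduced rank. Section~\ref{sec-ring} contains the ring theory. In Section~\ref{sec-slack} we introduce slack inversions and prove a bijectivity criterion for them. It is applied to quasi-Hopf algebras in Section~\ref{sec-quasi} and to weak Hopf algebras in Section~\ref{sec-weak}, where Hopf algebroids are also considered. Section~\ref{sec-concl} states what we have not been able to do.

\section{Preliminaries and notations}\label{sec-prelim}

Algebras are associative and unital over a field $\kk$, and $\otimes$ means $\otimes_\kk$. Morphisms and antimorphisms of rings preserve units. Modules are left modules unless we say otherwise. We write $\Delta(h)=h_1\otimes h_2$ and omit summation signs.

\subsection{Restriction of scalars}
If $\sigma$ is an endomorphism of a ring $R$ and $M$ is a module, $\sigma_*M$ denotes $M$ with the action $r\cdot m=\sigma(r)m$. A module isomorphic to some $\sigma_*M$ is said to be \emph{$\sigma$-restricted}. The map $\sigma\colon R\to\sigma_*R$ is $R$-linear, and we denote its cokernel by
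$$C_\sigma=\sigma_*R/\sigma(R).$$

An anti-endomorphism $S$ of $R$ turns a right module $N$ into a left module $N^S$, and a left module $W$ into a right module $W^S$, by
$$r\cdot n=nS(r),\qquad y\cdot r=S(r)y\qquad(r\in R,\ n\in N,\ y\in W).$$

\subsection{Ring epimorphisms}
For a subring $K$ of $R$ the following conditions are equivalent \cite[Chapter~XI, \S1]{St}:
\begin{enumerate}[(i)]
\item two ring morphisms out of $R$ which agree on $K$ are equal;
\item the canonical map $N\otimes_KW\to N\otimes_RW$ is bijective for every right $R$-module $N$ and left $R$-module $W$;
\item every $K$-linear map between $R$-modules is $R$-linear.
\end{enumerate}
A morphism or antimorphism with target $R$ is \emph{epic} if its image satisfies these conditions. By (i), a composite of epic maps is epic.

\begin{lemma}\label{lem-reflection}
Let $\sigma$ be an epic endomorphism of $R$. Let $u\colon P\to E$ be a morphism from a projective module to a $\sigma$-restricted module, such that
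$$\Hom_R(u,E')\colon\Hom_R(E,E')\to\Hom_R(P,E')$$
is bijective for every $\sigma$-restricted $E'$. Then the cokernel of $u$ is a direct summand of a direct sum of copies of $C_\sigma$.
\end{lemma}

\begin{proof}
The functor $\sigma_*$ is fully faithful by (iii), and its left adjoint is extension of scalars $\sigma^*$. Hence the unit $\eta_P\colon P\to\sigma_*\sigma^*P$ has the same universal property as $u$, and the two have isomorphic cokernels. The functor $P\mapsto\operatorname{coker}\eta_P$ preserves direct sums and sends $R$ to $C_\sigma$.
\end{proof}

\subsection{Reduced rank}\label{sec-rank}
We refer to \cite[Chapters~2--4]{MR} for the following. Let $R$ be a ring whose prime radical $\nil$ is nilpotent and such that $R/\nil$ is left Goldie. Then $R$ has finitely many minimal primes $P_1,\dots,P_r$. Each $R/P_i$ is left Goldie, with a simple artinian ring of fractions $Q_i$, and $Q=\prod_iQ_i$ is the ring of fractions of $R/\nil$. It is flat as a right $R/\nil$-module, and the canonical morphism $\pi\colon R\to Q$ is epic.

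The \emph{reduced rank} of a module $M$ is
$$\rho(M)=\sum_{j\ge0}\operatorname{length}_Q\bigl(Q\otimes_R(\nil^jM/\nil^{j+1}M)\bigr)\in\mathbb N\cup\{\infty\}.$$
It is additive on short exact sequences and on direct sums. A nonzero projective module $P$ has $\rho(P)>0$, since $P/\nil P$ is a nonzero submodule of a free $R/\nil$-module. If $R$ is left artinian, $\rho$ is the length.

We say that $R$ \emph{has finite reduced rank} if it is as above and $\rho(R)<\infty$. Left noetherian rings and left Ore domains have finite reduced rank.

\section{Epic endomorphisms of noetherian rings}\label{sec-ring}

\subsection{Minimal primes}
For semiprime rings the next lemma goes back to Jategaonkar \cite{Jat} and Cauchon and Robson \cite{CR}; see \cite{Mu} for the invariance of radicals in general. We prove the form we need by counting Goldie ranks, as in the additivity principle \cite{War}.

\begin{lemma}\label{lem-primes}
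Let $R$ be a ring of finite reduced rank and $\sigma$ an injective endomorphism of $R$. Then $\sigma^{-1}(\nil)=\nil$, and there is an endomorphism $\tilde\sigma$ of $Q$, necessarily injective, such that $\tilde\sigma\pi=\pi\sigma$.
\end{lemma}

\begin{proof}
Write $Q_i=\End_{D_i}(V_i)$, with $V_i$ a right vector space of dimension $n_i$ over a division ring $D_i$. Let $R$ act on $V_i$ through $\sigma$. This makes $V_i$ an $R$--$D_i$-bimodule of finite length, with annihilator $\sigma^{-1}(P_i)$ in $R$. Choose a composition series of each of these bimodules, and let $U_1,\dots,U_s$ be the list of all their factors. Each $U_a$ is a vector space over some $D_i$, of dimension $d_a\ge1$, and
\begin{equation}\label{eq-count}
\sum_{a=1}^sd_a=\sum_{i=1}^rn_i.
\end{equation}

The annihilator $\mathfrak p_a$ of $U_a$ in $R$ is a prime ideal, because $U_a$ is a simple bimodule. The product of the $\mathfrak p_a$, in a suitable order, annihilates every $V_i$. It is thus contained in $\sigma^{-1}(\nil)$, which is nilpotent since $\sigma$ is injective. So every minimal prime $P_j$ contains, and hence equals, some $\mathfrak p_{a(j)}$. The map $j\mapsto a(j)$ is injective.

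Fix $j$, and let $U=U_{a(j)}$, a vector space over $D=D_i$. By the Ore condition, the elements of $U$ killed by some regular element of $R/P_j$ form a sub-bimodule. It is not all of $U$, for otherwise a single regular element would kill a $D$-basis of $U$, and $U$ is faithful over $R/P_j$. So it is zero, and regular elements of $R/P_j$ act bijectively on $U$. The action therefore extends to a morphism
\begin{equation}\label{eq-ext}
Q_j\to\End_D(U).
\end{equation}
It is injective as $Q_j$ is simple, and counting orthogonal idempotents gives $n_j\le d_{a(j)}$.

Comparing with \eqref{eq-count}, we see that $j\mapsto a(j)$ is surjective. Hence $s=r$, each bimodule $V_i$ is simple, and $\sigma^{-1}(P_i)=P_{\tau(i)}$ for a permutation $\tau$. This gives $\sigma^{-1}(\nil)=\nil$. The morphisms \eqref{eq-ext} now read $Q_{\tau(i)}\to Q_i$, and their product is an injective endomorphism $\tilde\sigma$ with $\tilde\sigma\pi=\pi\sigma$. It is the only endomorphism satisfying this identity, since $\pi$ is epic.
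\end{proof}

\subsection{The cokernel}

\begin{thm}\label{thm-ring}
Let $R$ be a ring of finite reduced rank and $\sigma$ an injective epic endomorphism of $R$. Then $\rho(\sigma_*M)=\rho(M)$ for every module $M$, and $\rho(C_\sigma)=0$.
\end{thm}

\begin{proof}
We first show that $\tilde\sigma$ is an automorphism. It is epic, because $\tilde\sigma\pi=\pi\sigma$ is. Let $Q'$ be its image. The multiplication $Q\otimes_{Q'}Q\to Q$ is bijective, hence so is its section $q\mapsto q\otimes1$, and $Q\otimes_{Q'}(Q/Q')=0$. The semisimple ring $Q'$ is a direct summand of the right $Q'$-module $Q$, so $Q/Q'=0$.

By additivity, it is enough to prove the first assertion when $\nil M=0$. Then $\nil$ also kills $\sigma_*M$, by Lemma~\ref{lem-primes}. Since $\tilde\sigma$ is bijective and $\sigma$ is epic, we have bijections
$$Q\otimes_R\sigma_*M\to Q\otimes_{\sigma(R)}M\to Q\otimes_RM,$$
the first of which is $q\otimes m\mapsto\tilde\sigma(q)\otimes m$. The composite is semilinear with respect to the automorphism $\tilde\sigma$, so it preserves length.

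The second assertion follows from the exact sequence $0\to R\to\sigma_*R\to C_\sigma\to0$, as $\rho(\sigma_*R)=\rho(R)$ is finite.
\end{proof}

\begin{exa}
The module $C_\sigma$ need not vanish. In characteristic zero, let $R$ be obtained from $\kk[x]$ by inverting $x-n$ for all integers $n\ge0$, and let $\sigma(x)=x-1$. Then $R$ is the localisation of $\sigma(R)$ at $x$, so $\sigma$ is injective and epic, but not surjective. The coproduct will be needed to exclude this behaviour for antipodes.
\end{exa}

\subsection{The kernel}
For an anti-endomorphism $S$ of a ring $H$, we set
$$I_S=\bigcup_{m\ge1}\ker S^m.$$
This is a two-sided ideal, and $S$ induces an injective anti-endomorphism $\bar S$ of $H/I_S$, which is epic if $S$ is.

\begin{lemma}\label{lem-kernel}
Let $S$ be an epic anti-endomorphism of $H$. If $I_S=\ker S^m$ for some $m$, and $\bar S$ is surjective, then $S$ is bijective.
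\end{lemma}

\begin{proof}
We may take $m$ even. Write $S^m=jp$, where $p\colon H\to H/I_S$ is the projection and $j\colon H/I_S\to H$ is a ring morphism. Then $pj=\bar S^m$ is an automorphism, and the endomorphism $\theta=j(pj)^{-1}p$ of $H$ satisfies $\theta S^m=S^m$. As $S^m$ is epic, $\theta$ is the identity. So $p$ is injective and $S=\bar S$.
\end{proof}

\begin{cor}\label{cor-artin}
An epic anti-endomorphism of a left or right artinian ring is bijective.
\end{cor}

\begin{proof}
Passing to the opposite ring if necessary, assume that $H$ is left artinian, hence left noetherian. Reduced rank over $H/I_S$ is length, so $\bar S^2$ is surjective by Theorem~\ref{thm-ring}, and Lemma~\ref{lem-kernel} applies.
\end{proof}

\section{Slack inversions}\label{sec-slack}

\subsection{Weak comagma algebras}
We need a non-unital version of the comagma algebras of \cite{BHL}. A \emph{weak comagma algebra} is an algebra $H$ with a multiplicative linear map $\Delta\colon H\to H\otimes H$ and a linear form $\eps$ such that $(H\otimes\eps)\Delta=\id_H$. No coassociativity is required. We write $e$ for the idempotent $\Delta(1)$.

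If $X$ is a left $H\otimes H$-module, then $eX$ is a left $H$-module through $\Delta$. Likewise $Xe$ is a right $H$-module if $X$ is a right $H\otimes H$-module. In particular the formula
$$V\boxtimes W=e(V\otimes W)$$
defines a functor of two modules which is exact in each variable. In the language of \cite{BHL}, it makes the category of $H$-modules a magma category.

\subsection{Slack inversions and internal Homs}
A \emph{slack inversion} of a weak comagma algebra $H$ is an algebra anti-endomorphism $S$ with the following four properties.
\begin{enumerate}[({S}1)]
\item For every left module $W$, the $H$-bimodules $e(H\otimes W)$ and $(H\otimes W^S)e$ are isomorphic.
\item For every right module $N$, the left modules $e(N^S\otimes H)$ and $(N\otimes H)e$ are isomorphic.
\item There is an invertible element $f$ of $H\otimes H$ such that
$$f\,\Delta(S(h))\,f^{-1}=S(h_2)\otimes S(h_1)\qquad\text{for all }h\in H.$$
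\item $S$ is epic.
\end{enumerate}
In (S1) and (S2), $H$ acts through $\Delta$ on the side where $e$ is written, and by multiplication of the factor $H$ on the other side. The isomorphisms are arbitrary, and $f$ is not required to satisfy any cocycle condition.

Set $\sigma=S^2$. Applying (S3) twice, we get
\begin{equation}\label{eq-g}
g\,\Delta(\sigma(h))\,g^{-1}=(\sigma\otimes\sigma)\Delta(h),\qquad\text{where }g=(S\otimes S)(f_{21}^{-1})\,f.
\end{equation}
Iterating, $(\sigma^m\otimes\sigma^m)\Delta(h)$ is conjugate to $\Delta(\sigma^m(h))$ for every $m$. Consequently
\begin{equation}\label{eq-coideal}
\Delta(I_S)\subset I_S\otimes H+H\otimes I_S.
\end{equation}

Given two modules $W$ and $V$, let $H\otimes H$ act on $\Hom_\kk(W,V)$ by
$$\bigl((a\otimes b)\,\xi\bigr)(y)=a\,\xi(S(b)y),$$
and define the $H$-module $[W,V]=e\,\Hom_\kk(W,V)$. The first assertion below is the construction of internal Homs from a slack Hopf structure \cite{BHL}, adapted to our setting.

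\begin{lemma}\label{lem-closed}
Let $S$ be a slack inversion of $H$.
\begin{enumerate}
\item For all modules $W$ and $V$, there is a bijection
$$\Hom_H(M\boxtimes W,V)\cong\Hom_H(M,[W,V]),$$
natural in the module $M$.
\item If $W$ and $V$ are $\sigma$-restricted, so are $V\boxtimes W$ and $[W,V]$.
\item For every module $W$, the module $H\boxtimes W$ is projective.
\item For every nonzero right module $N$, the module $N^S\boxtimes H$ is projective and nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M\boxtimes W\cong e(H\otimes W)\otimes_HM$, naturally in $M$. By (S1), there are isomorphisms of left modules
$$\Hom_H\bigl(e(H\otimes W),V\bigr)\cong\Hom_H\bigl((H\otimes W^S)e,V\bigr)\cong e\,\Hom_\kk(W,V),$$
whence Assertion (1).

Let $X$ be an $H\otimes H$-module and $X'$ its restriction along $\sigma\otimes\sigma$. By \eqref{eq-g}, multiplication by $g$ is an isomorphism $\sigma_*(eX)\to eX'$. Taking $X=V\otimes W$, and then $X=\Hom_\kk(W,V)$, we obtain
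$$\sigma_*(V\boxtimes W)\cong\sigma_*V\boxtimes\sigma_*W,\qquad\sigma_*[W,V]\cong[\sigma_*W,\sigma_*V].$$
This proves Assertion (2).

The left modules $(H\otimes W^S)e$ and $(N\otimes H)e$ are direct summands of free modules, and $N\otimes\eps$ sends $(n\otimes1)e$ to $n$. So Assertions (3) and (4) follow from (S1) and (S2).
\end{proof}

\subsection{The bijectivity criterion}

\begin{thm}\label{thm-surj}
Let $H$ be a weak comagma algebra of finite reduced rank. Then every injective slack inversion $S$ of $H$ is surjective.
\end{thm}

\begin{proof}
Let $\sigma=S^2$ and $E=\sigma_*H$, and consider the morphism
$$u=\sigma\boxtimes E\colon H\boxtimes E\to E\boxtimes E.$$
By Lemma~\ref{lem-closed}, its source is projective and its target is $\sigma$-restricted. For a $\sigma$-restricted module $E'$, the same lemma identifies $\Hom_H(u,E')$ with
$$\Hom_H(\sigma,[E,E'])\colon\Hom_H(E,[E,E'])\to\Hom_H(H,[E,E']).$$
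This map is bijective, because $[E,E']$ is $\sigma$-restricted and $\sigma_*$ is fully faithful. By Lemma~\ref{lem-reflection}, the cokernel $C_\sigma\boxtimes E$ of $u$ is a direct summand of a direct sum of copies of $C_\sigma$. Theorem~\ref{thm-ring} now gives
$$\rho(C_\sigma\boxtimes E)=0.$$

Let $N=H/S(H)$, with the right action $\bar x\cdot h=\overline{S(h)x}$. The left action on $N^S$ is $h\cdot\bar x=\overline{\sigma(h)x}$. Since $\sigma(H)\subset S(H)$, the module $N^S$ is a quotient of $C_\sigma$, and so $N^S\boxtimes E$ is a quotient of $C_\sigma\boxtimes E$. Moreover $\sigma\colon H\to E$ is injective, so $N^S\boxtimes H$ embeds in $N^S\boxtimes E$. Hence
$$\rho(N^S\boxtimes H)=0.$$
If $N$ were nonzero, $N^S\boxtimes H$ would be a nonzero projective module by Lemma~\ref{lem-closed}, and would have positive reduced rank. Therefore $N=0$.
\end{proof}

\begin{rk}
The isomorphisms in Lemma~\ref{lem-closed}(2) are never compared with evaluation morphisms, nor with one another. The proof only uses the fact that $E\boxtimes E$ and $[E,E']$ belong to a class of modules closed under isomorphism. This is why slack preservation of internal Homs is all that we need.
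\end{rk}

\begin{cor}\label{cor-crit}
Let $H$ be an algebra which is either left noetherian or a domain of finite Gelfand--Kirillov dimension, and let $S$ be an epic anti-endomorphism of $H$. If $\bar S$ is a slack inversion for some weak comagma structure on $H/I_S$, then $S$ is bijective.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-surj} and Lemma~\ref{lem-kernel}, it suffices to check that the chain of ideals $\ker S^m$ is stationary and that $H/I_S$ has finite reduced rank. This is clear if $H$ is left noetherian.

In the other case each $H/\ker S^m$ embeds in $H$ or $H^\opp$, so it is a domain of finite Gelfand--Kirillov dimension. Such a domain is an Ore domain, and passing to a proper quotient lowers its dimension by at least one \cite[Propositions~4.13 and~3.15]{KL}. Both properties follow.
\end{proof}

\section{Quasi-Hopf algebras}\label{sec-quasi}

Let $(H,\Delta,\eps,\phi)$ be a quasi-bialgebra \cite{Dr}, with the convention
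$$(H\otimes\Delta)\Delta(h)=\phi\,(\Delta\otimes H)\Delta(h)\,\phi^{-1}.$$
We write $\phi=\phi^1\otimes\phi^2\otimes\phi^3$ and $\phi^{-1}=\bphi^1\otimes\bphi^2\otimes\bphi^3$. Applying $\eps$ to any one factor of $\phi$ gives $1\otimes1$. We call $H$ a \emph{quasi-Hopf algebra} if it is equipped with an algebra anti-endomorphism $S$, \emph{not assumed to be bijective}, and elements $\alpha,\beta$ such that
\begin{gather}
S(h_1)\alpha h_2=\eps(h)\alpha,\qquad h_1\beta S(h_2)=\eps(h)\beta,\label{eq-qa1}\\
\phi^1\beta S(\phi^2)\alpha\phi^3=1,\qquad S(\bphi^1)\alpha\bphi^2\beta S(\bphi^3)=1.\label{eq-qa2}
\end{gather}
Applying $\eps$ to these identities gives $\eps(\alpha)\eps(\beta)=1$ and $\eps S=\eps$. The algebra $H^{\opp,\cop}$ is again a quasi-Hopf algebra, with associator $\phi_{321}$, the same map $S$, and $\alpha$, $\beta$ interchanged.

Here $e=1\otimes1$, so $V\boxtimes W$ is $V\otimes W$ with the diagonal action.

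\subsection{The modified fusion operators}
We use the following result of Schauenburg \cite{Schau}, which provides the slack Hopf structure of $H$; see \cite[Section~7]{BHL}. Its proof rests on \eqref{eq-qa1}, \eqref{eq-qa2} and the quasi-bialgebra axioms, and does not involve $S^{-1}$. \emph{The linear endomorphisms
\begin{align*}
F(x\otimes y)&=x_1\bphi^1\otimes x_2\bphi^2\beta S(\bphi^3)\,y,\\
G(x\otimes y)&=\phi^1x_1\otimes S(\phi^2x_2)\alpha\phi^3\,y
\end{align*}
of $H\otimes H$ are mutually inverse.} Applying this to $H^{\opp,\cop}$ and exchanging the two factors, we find that
\begin{align*}
F'(y\otimes x)&=y\,S(\bphi^1)\alpha\bphi^2x_1\otimes\bphi^3x_2,\\
G'(y\otimes x)&=y\,\phi^1\beta S(x_1\phi^2)\otimes x_2\phi^3
\end{align*}
are mutually inverse as well. The maps $F,G$ are right $H$-linear in $y$, and $F',G'$ are left $H$-linear in $y$. So the same formulae define mutually inverse bijections of $H\otimes W$ for any left module $W$, and of $N\otimes H$ for any right module $N$. They are natural in $W$ and $N$.

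\subsection{The antipode is a slack inversion}

\begin{lemma}\label{lem-quasi}
The antipode of a quasi-Hopf algebra is a slack inversion.
\end{lemma}

\begin{proof}
\emph{Properties (S1) and (S2).} Let $B(W)$ be the bimodule $H\otimes W$, with the diagonal action on the left and multiplication of the first factor on the right. The formulae show that
$$F(hx\otimes y)=\Delta(h)F(x\otimes y),\qquad G(xh\otimes y)=G(x\otimes y)\cdot\Delta(h),$$
where the dot is the right action on $H\otimes W^S$. Hence $G\colon B(W)\to H\otimes W^S$ is an isomorphism of bimodules. Similarly $G'(n\otimes hx)=\Delta(h)\cdot G'(n\otimes x)$ in $N^S\otimes H$, so $G'$ is an isomorphism from the free module $N\otimes H$ to $N^S\boxtimes H$.

\emph{Property (S3).} This is Drinfeld's twist \cite{Dr}. Since he assumes $S$ to be bijective, we derive it from (S1). For a right module $N$, the map $G$ induces an isomorphism of right modules $N\otimes_HB(W)\cong N\otimes W^S$, the action on the target being diagonal. In particular $\kk\otimes_HB(W)\cong W^S$. The associator gives an isomorphism of bimodules
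$$B(W\boxtimes W')\cong B(W)\boxtimes W'\cong B(W')\otimes_HB(W).$$
We obtain isomorphisms of right modules, natural in $W$ and $W'$:
$$(W\boxtimes W')^S\cong\kk\otimes_HB(W')\otimes_HB(W)\cong W'^S\otimes W^S.$$
Take $W=W'=H$ and compose with the flip. By naturality, the resulting bijection of $H\otimes H$ commutes with right multiplications, so it is left multiplication by an invertible element $f$. Its $H$-linearity reads $f\Delta(S(h))=(S(h_2)\otimes S(h_1))f$.

\emph{Property (S4).} Let $V,W$ be left modules and $N$ a right module. By the first identity in \eqref{eq-qa1}, we have well defined natural maps
\begin{align*}
a&\colon\kk\otimes_H(V\boxtimes W)\to W^S\otimes_HV,&v\otimes y&\mapsto\alpha y\otimes v,\\
b&\colon\kk\otimes_H(N^S\boxtimes W)\to N\otimes_HW,&n\otimes y&\mapsto n\alpha\otimes y.
\end{align*}
We claim that both are bijective. The source and target of $a$ are right exact in $V$ and preserve direct sums, so we may assume $V=H$. Then $a$ is induced by
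$$x\otimes y\mapsto S(x)\alpha y=(\eps\otimes W)G(x\otimes y).$$
It is bijective, because $G$ is an isomorphism from $H\boxtimes W$ to the free module $H\otimes W$. For $b$ we may likewise assume $W=H$. Then $b$ is induced by
$$n\otimes x\mapsto n\alpha x=(N\otimes\eps)F'(n\otimes x),$$
and $F'$ is an isomorphism from $N^S\boxtimes H$ to the free module $N\otimes H$.

Now let $K=S(H)$ and take $V=N^S$. The flip identifies $W^S\otimes_HN^S$ with $N\otimes_KW$, and $a$ becomes $n\otimes y\mapsto n\otimes\alpha y$. Its composite with the canonical map $N\otimes_KW\to N\otimes_HW$ is $b$. So the canonical map is bijective, and $S$ is epic.
\end{proof}

\subsection{Bijectivity}

\begin{thm}\label{thm-quasi}
Let $H$ be a quasi-Hopf algebra over a field. If $H$ is left noetherian, right noetherian, or a domain of finite Gelfand--Kirillov dimension, then its antipode is bijective.
\end{thm}

\begin{proof}
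Replacing $H$ by $H^{\opp,\cop}$ reduces the right noetherian case to the left one. By Lemma~\ref{lem-quasi}, $S$ is epic and \eqref{eq-coideal} holds. Moreover $S(I_S)\subset I_S$, and $\eps(I_S)=0$ since $\eps S=\eps$. So $H/I_S$ is a quasi-Hopf algebra, with the images of $\phi,\alpha,\beta$ and the antipode $\bar S$. By Lemma~\ref{lem-quasi} again, $\bar S$ is a slack inversion, and Corollary~\ref{cor-crit} applies.
\end{proof}

\section{Weak Hopf algebras and Hopf algebroids}\label{sec-weak}

\subsection{Weak Hopf algebras}
A \emph{weak Hopf algebra} \cite{BNS} is an algebra and coassociative counital coalgebra $H$, with $\Delta$ multiplicative, together with a linear map $S\colon H\to H$, such that
\begin{gather*}
(\Delta\otimes H)(e)=(e\otimes1)(1\otimes e)=(1\otimes e)(e\otimes1),\\
\eps(xyz)=\eps(xy_1)\eps(y_2z)=\eps(xy_2)\eps(y_1z),\\
x_1S(x_2)=\eps(1_1x)1_2,\qquad S(x_1)x_2=1_1\eps(x1_2),\qquad S(x_1)x_2S(x_3)=S(x),
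\end{gather*}
where $e=\Delta(1)=1_1\otimes1_2$. We do not assume $H$ to be finite dimensional. The axioms also hold for $H^{\opp,\cop}$ with the same $S$.

We use the following standard consequences of the axioms \cite[Section~2]{BNS}, whose proofs do not depend on the dimension. The map $S$ is an anti-endomorphism of $H$ both as an algebra and as a coalgebra, and
\begin{align}
x_1\otimes x_2S(x_3)&=1_1x\otimes1_2,&x_1\otimes S(x_2)x_3&=x1_1\otimes S(1_2),\label{eq-w1}\\
S(x_1)x_2\otimes x_3&=1_1\otimes x1_2,&x_1S(x_2)\otimes x_3&=S(1_1)\otimes1_2x.\label{eq-w2}
\end{align}

\begin{lemma}\label{lem-weak}
The antipode of a weak Hopf algebra is a slack inversion.
\end{lemma}

\begin{proof}
For a left module $W$, define endomorphisms of $H\otimes W$ by
$$F(x\otimes y)=x_1\otimes x_2y,\qquad G(x\otimes y)=x_1\otimes S(x_2)y.$$
They take values in $e(H\otimes W)$ and $(H\otimes W^S)e$ respectively. By \eqref{eq-w1}, $FG$ is the left action of $e$ on $H\otimes W$, and $GF$ is the right action of $e$ on $H\otimes W^S$. So $F$ and $G$ restrict to mutually inverse bijections between these two bimodules. As $F$ is left linear and $G$ is right linear, (S1) holds.

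For a right module $N$, define endomorphisms of $N\otimes H$ by
$$F'(n\otimes x)=nx_1\otimes x_2,\qquad G'(n\otimes x)=nS(x_1)\otimes x_2.$$
In the same way, by \eqref{eq-w2}, they restrict to mutually inverse bijections between $e(N^S\otimes H)$ and $(N\otimes H)e$. The map $G'$ is left linear, whence (S2). Property (S3) holds with $f=1\otimes1$.

Finally, $e=S(1_2)\otimes S(1_1)$ lies in $S(H)\otimes S(H)$, so $x_1S(x_2)$ and $S(x_1)x_2$ lie in $S(H)$ for every $x$. Also $x_1S(x_2)x_3=x1_1S(1_2)=x$ by \eqref{eq-w1}. If two ring morphisms $p,q$ out of $H$ agree on $S(H)$, then
$$p(x)=p(x_1)\,q\bigl(S(x_2)x_3\bigr)=p\bigl(x_1S(x_2)\bigr)\,q(x_3)=q(x).$$
This proves (S4).
\end{proof}

\begin{thm}\label{thm-weak}
The antipode of a left or right noetherian weak Hopf algebra over a field is bijective.
\end{thm}

\begin{proof}
Passing to $H^{\opp,\cop}$ if necessary, assume that $H$ is left noetherian. The ideal $I_S$ is a coideal stable under $S$, so $H/I_S$ is a weak Hopf algebra with antipode $\bar S$. Apply Lemma~\ref{lem-weak} to $H$ and to $H/I_S$, and then Corollary~\ref{cor-crit}.
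\end{proof}

\begin{cor}\label{cor-sym}
Let $H$ be a quasi-Hopf algebra or a weak Hopf algebra which is noetherian on one side. Then $H$ is noetherian on both sides, and $W\boxtimes H$ is projective for every module $W$.
\end{cor}

\begin{proof}
The antipode is an isomorphism $H\to H^\opp$. In particular every left module is of the form $N^S$, and Lemma~\ref{lem-closed}(4) applies.
\end{proof}

\subsection{Hopf algebroids}
In the artinian case only (S4) is needed, and this holds over any base. A Hopf algebroid in the sense of B\"ohm \cite[Definition~4.1]{Bo} is an algebra $H$ with an antipode $S$, not assumed to be bijective, and two further structures: a left bialgebroid structure $(s_L,t_L,\Delta_L,\eps_L)$ over an algebra $L$, and a right bialgebroid structure $(s_R,t_R,\Delta_R,\eps_R)$ over an algebra $R$. Write $\Delta_L(h)=h_{(1)}\otimes_Lh_{(2)}$ and $\Delta_R(h)=h^{(1)}\otimes_Rh^{(2)}$. The axioms include
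\begin{gather*}
h=h^{(1)}\,s_R\eps_R(h^{(2)})=s_L\eps_L(h_{(1)})\,h_{(2)},\qquad(H\otimes_R\Delta_L)\Delta_R=(\Delta_R\otimes_LH)\Delta_L,\\
S\bigl(t_L(l)\,h\,t_R(r)\bigr)=s_R(r)\,S(h)\,s_L(l),\\
S(h_{(1)})h_{(2)}=s_R\eps_R(h),\qquad h^{(1)}S(h^{(2)})=s_L\eps_L(h),
\end{gather*}
and they imply that $S$ is an algebra anti-endomorphism \cite[Proposition~4.4]{Bo}.

\begin{thm}\label{thm-algebroid}
The antipode of a Hopf algebroid whose total algebra is left or right artinian is bijective.
\end{thm}

\begin{proof}
By Corollary~\ref{cor-artin} it suffices to show that $S$ is epic. Let $p,q$ be ring morphisms out of $H$ which agree on $S(H)$. By the second line of axioms, they agree on $s_L(L)$ and $s_R(R)$, and the map
$$x\otimes_Ry\otimes_Lz\mapsto p(x)\,p(S(y))\,q(z)$$
is well defined. Its value on $(H\otimes_R\Delta_L)\Delta_R(h)$ is $p(h^{(1)})\,q(s_R\eps_R(h^{(2)}))=p(h)$. Its value on $(\Delta_R\otimes_LH)\Delta_L(h)$ is $p(s_L\eps_L(h_{(1)}))\,q(h_{(2)})=q(h)$. So $p=q$.
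\end{proof}

\section{Conclusion}\label{sec-concl}

Our method leaves two questions unanswered. The first is how far the noetherian hypothesis can be weakened. For Hopf algebras, finite uniform dimension is sufficient \cite{Sc}. We have not reached that generality for quasi-Hopf or weak Hopf algebras: we need the chain of ideals $\ker S^m$ to be stationary and $H/I_S$ to have finite reduced rank. For the same reason, we cannot remove the word `domain' from Theorem~\ref{thm-quasi}.

The second is whether `artinian' can be replaced by `noetherian' in Theorem~\ref{thm-algebroid}. The antipode of a Hopf algebroid is epic, so the results of Section~\ref{sec-ring} remain available. However, the tensor product over an arbitrary base need not be exact, and the analogues of the modules in Lemma~\ref{lem-closed}(3) and~(4) need not be projective. The proof of Theorem~\ref{thm-surj} uses both properties.

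\end{document}
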